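\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Minimax rates for smooth functionals in general statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a statistical model $\cP$, a bounded parameter $\theta(P)$ with values in a Banach space $E$, and the problem of estimating $f(\theta(P))$ from $n$ i.i.d.\ observations when $f$ has H\"older smoothness $s$. We prove that the worst-case minimax risk has the same rate exponent as
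\[
\Delta_n^s+q_n,
\]
where $\Delta_n$ is the minimax risk for $\theta$ itself and $q_n$ is the minimax risk for polynomials of degree less than $s$. Apart from a mild size condition, the model and the parameter are arbitrary, and $E$ only has to carry a smooth bump function. The main step is a converse to the Taylor expansion method: estimators of smooth functionals can be assembled into an estimator of $\theta$. For convex models and Hilbert-valued parameters, we show that only polynomials of degree at most three matter and that smoothness beyond four never improves the rate. Both numbers are optimal, and both statements fail without convexity. When the norm is equivalent to the information distances, we obtain necessary and sufficient conditions for the rate $n^{-1/2}$ and for asymptotic efficiency. In this case, the smoothness threshold of a convex model is at most three whenever it is finite.
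\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ with an unknown distribution $P$ from a family $\cP$, and let $\theta:\cP\to E$ be a parameter with values in a separable Banach space. For a known functional $f:E\to\R$, set
\[
R_n(f):=\inf_{T}\sup_{P\in\cP}\bigl\|T(X_1,\dots,X_n)-f(\theta(P))\bigr\|_{L_2(\Prob_P)},
\qquad
\delta_n(s):=\sup_{\|f\|_{C^s}\le1}R_n(f).
\]
Koltchinskii and Li \cite{KL} pose two questions about a general pair $(\cP,\theta)$. How large is $\delta_n(s)$? For which degrees of smoothness $s$ is it of order $n^{-1/2}$?

These questions originate with Ibragimov, Nemirovski and Khasminskii \cite{INK}. They treated signals in white noise from sets with polynomially decaying Kolmogorov widths, under Hilbert--Schmidt bounds on the derivatives of $f$, and obtained efficient estimators above a smoothness threshold. Nemirovski \cite{Nem} showed that the threshold cannot be lowered for the class of all such sets. For integral functionals of smooth densities, expansions up to the third order give the same rates as for quadratic functionals \cite{BR,BM,Laurent,KP}. Expansions of arbitrary order were developed in \cite{Robins}. In a number of models of dimension $d$, the rate is $n^{-1/2}+(d/n)^{s/2}$, see \cite{KZ,Kol} and the references there. Koltchinskii and Li proved this upper bound in any model that has base estimators of $\theta$ with error $n^{-1/2}$ on linear functionals and error $(d/n)^{1/2}$ in norm. Chang and Kuchibhotla \cite{CK} refined it for mean parameters.

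The lower bounds in this literature are proved model by model. They use an explicit packing on which the Kullback--Leibler divergence is controlled by the norm. Such a packing need not be available, and \cite{KZ} leaves the lower bound open even for general Gaussian shift models in Banach spaces. Moreover, all the general constructions start from an accurate estimator of $\theta$. To our knowledge, it has not been determined whether such an estimator is needed in general.

Our main result, Theorem \ref{main}, shows that it is. If all functionals of smoothness $s$ can be estimated with error $\eps^s$, then $\theta$ can be estimated with error $\eps$, up to subpolynomial factors in the error and in the sample size. No relation between the norm and the model is assumed. As a consequence, the rate exponent of $\delta_n(s)$ is the smaller of two numbers: $s$ times the exponent for $\theta$, and the exponent for polynomials of degree less than $s$. In particular, when the base estimators of \cite{KL} are minimax for $\theta$, the term $(d/n)^{s/2}$ is optimal up to such factors.

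We then ask which polynomials matter. In a general model, every degree can be the first obstruction. In a fixed convex model with a Hilbert-valued parameter, the hierarchy stops at degree three and the rate stops improving at $s=4$ (Theorem \ref{convex}). Cubic polynomials can be strictly harder than all quadratic ones, but higher degrees are never harder than cubics. Finally, for parameters whose norm is equivalent to the information distances, we remove the subpolynomial factors (Theorem \ref{regular}). The outcome is a necessary and sufficient condition for each individual parameter set, with metric entropy in place of Kolmogorov widths.

The use of bump functionals to encode the points of a packing is due to Nemirovski \cite{Nem}, and the selection of a point by pairwise tests to Le Cam and Birg\'e \cite{LeCam,Birge}. The new step in Theorem \ref{main} is a multiscale procedure that shrinks a list of candidates for $\theta$. For convex models, we also use as a tool an inequality between the sample sizes needed for testing and for estimation. For orthosymmetric sets of Gaussian means, such an inequality was proved by Jia and Polyanskiy \cite{JP}, following \cite{GP}. We prove the version we need by following the posterior mean, as in stochastic localization and correlation rounding \cite{Eldan,RT}.

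We do not compute the risk for polynomials in a general model. We also do not know the smallest possible loss in Theorem \ref{main}.

We use the following notation. We write $s=m+\rho$ with an integer $m\ge0$ and $\rho\in(0,1]$. As in \cite{KL}, $\|f\|_{C^s}$ is the maximum of the sup-norms of $f,f',\dots,f^{(m)}$ and the $\rho$-H\"older seminorm of $f^{(m)}$, with multilinear forms measured in the operator norm. A polynomial of degree at most $j$ is a sum $Q(x)=\sum_{i\le j}M_i[x,\dots,x]$ with bounded symmetric forms $M_i$, and $\|Q\|:=\sum_i\|M_i\|$. The set $\Theta:=\theta(\cP)$ is assumed to lie in the closed unit ball of $E$. We denote by $H(\eps)$ the logarithm of the smallest cardinality of an $\eps$-net of $\Theta$ contained in $\Theta$. A set is $r$-separated if the distances between its points exceed $r$. The Kullback--Leibler divergence is $K(P\|P')$, and $h$ is the Hellinger distance, so that $h^2\le K$. A model has \emph{information radius at most $J$} if $K(P\|\nu)\le J$ for some probability measure $\nu$ and all $P\in\cP$. Estimators may be randomized. Subscripts on $\lesssim$ indicate what the constants depend on.

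Sections \ref{s:main}--\ref{s:regular} contain the statements. Upper and lower bounds for general models are proved in Sections \ref{s:upper} and \ref{s:lower}. Section \ref{s:convexproofs} contains the proofs for convex models and regular parameters, and Section \ref{s:examples} contains the constructions showing sharpness.

\section{Main results}\label{s:main}

\begin{definition}
For $p\ge1$ and an integer $j\ge0$, let
\[
\Delta_n(p):=\inf_{\hat\theta}\sup_{P\in\cP}\bigl\|\|\hat\theta-\theta(P)\|\bigr\|_{L_p(\Prob_P)},
\qquad
q_n(j):=\sup\{R_n(Q):\deg Q\le j,\ \|Q\|\le1\}.
\]
\end{definition}

Our only assumption on the space is the following.

\begin{assumption}\label{bump}
There is a function $\phi:E\to[0,1]$ with $\phi(x)=1$ for $\|x\|\le1$, $\phi(x)=0$ for $\|x\|\ge2$, and $\kappa:=\|\phi\|_{C^s}<\infty$.
\end{assumption}

\begin{example}\label{spaces}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In a Hilbert space, $\phi(x)=\chi(\|x\|^2)$ gives $\kappa\lesssim_s1$. For symmetric $d\times d$ matrices with the operator norm, take the smallest even $k\ge2$ with $d^{1/k}\le6/5$ and put $\phi(x)=\chi(\operatorname{tr}(5x/6)^k)$. By H\"older's inequality for Schatten norms, the $i$-th derivative of the trace has norm at most $2k^i$ on the support of $\phi$. Hence $\kappa\lesssim_s\log^{m+1}(ed)$. Diagonal matrices give the same bound for $\ell_\infty^d$.
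\end{example}

The first bound below is the familiar argument by Taylor expansion and sample splitting \cite{INK,KL}, with the polynomial part estimated optimally.

\begin{proposition}\label{taylor}
For every model and every $s>0$,
\[
\delta_{2n}(s)\lesssim_s\Delta_n^s(2\vee2s)+q_n(m).
\]
Under Assumption \ref{bump}, $q_n(j)\lesssim_{s,j}\kappa\,\delta_n(s)$ for every $j$.
\end{proposition}

Thus the second term in the upper bound is necessary. The next theorem shows that the first one is necessary as well.

\begin{theorem}\label{main}
Let Assumption \ref{bump} hold, and let $n\ge1$ and $\eps\in(0,1]$ satisfy
\begin{equation}\label{hyp}
\delta_n(s)\le\frac{\eps^s}{8\kappa}.
\end{equation}
(i) For every $p\ge1$ there is a constant $C$, depending only on $p$, such that
\[
\Delta_N(p)\le\Lambda\eps\quad\text{for all }N\ge n\Lambda\log(e/\eps),
\qquad\text{where }\Lambda:=\exp\Bigl\{C\sqrt{\log(e+H(\eps))}\Bigr\}.
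\]
(ii) If the information radius is at most $J$, then $H(5\eps)\le2nJ+1$.
\end{theorem}

For a fixed model, let $a$, $b_j$ and $b^*(s)$ be the suprema of those $b\ge0$ for which $\Delta_n(2)$, $q_n(j)$ and $\delta_n(s)$, respectively, are $O(n^{-b})$.

\begin{corollary}\label{exponents}
Let Assumption \ref{bump} hold. Suppose that the information radius is finite, or that $H(\eps)$ is bounded by a power of $1/\eps$ as $\eps\to0$. Then
\[
b^*(s)=\min\{sa,\ b_m\}.
\]
\end{corollary}

Consequently, the smoothness threshold for the exponent $1/2$ is either $1/(2a)$ or infinite. For models that change with $n$, we have the following statement.

\begin{corollary}\label{highdim}
Let $E$ be one of the spaces of Example \ref{spaces}, with $\dim E\le n^{C_0}$ and $n\ge2$. There is a constant $C=C(s,C_0)$ such that, for every model and every parameter,
\[
\delta_n(s)\ge\Lambda_n^{-1}\,\Delta^s_{\lceil n\Lambda_n\rceil}(2)-n^{-s},
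\qquad\Lambda_n:=e^{C\sqrt{\log n}}.
\]
\end{corollary}

Suppose that there are base estimators with $L_2$-error $O(n^{-1/2})$ on linear functionals of norm one and $O(1)$ in norm. Then $q_n(j)\lesssim_jn^{-1/2}$, by the bound on multilinear forms in \cite[Lemma 6.2]{KL}. In this situation, a known minimax rate for $\theta$ converts directly into the rate for smooth functionals.

\begin{example}
Let $X_i\sim N(0,\Sigma)$ in $\R^d$, where $\|\Sigma\|\le1$ and $\max_j\sum_{i:|i-j|>k}|\Sigma_{ij}|\le k^{-\beta}$ for all $k\ge1$. Take $\theta=\Sigma$ with the operator norm. By \cite{CZZ},
\[
\Delta_n^2(2)\asymp\min\bigl\{n^{-2\beta/(2\beta+1)}+n^{-1}\log d,\ d/n\bigr\}.
\]
A majority vote over $O(\log n)$ subsamples gives the same upper bound in $L_p$, up to logarithms. For $d\le n$, the sample covariance is a base estimator \cite[Section 10]{KL}. Therefore, for $n^{1/(2\beta+1)}\le d\le n$,
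\[
\delta_n(s)=n^{-\min\{1/2,\ s\beta/(2\beta+1)\}+o(1)}.
\]
The threshold is $1+1/(2\beta)$ throughout this range of dimensions.
\end{example}

\begin{remark}
The map $f\mapsto R_n(f)$ is a continuous seminorm on $C^s$. By the uniform boundedness principle, if $\delta_n(s)$ is not $O(n^{-b})$ in a fixed model, then there is a single $f\in C^s$ for which $R_n(f)$ is not $O(n^{-b})$.
\end{remark}

\begin{remark}
Some assumption on $E$ is needed. Let $\theta(P)=P\in\ell_1^d$ for all distributions on $d$ points. Expand $f$ at the empirical distribution by adding one centered observation at a time. The first order terms form a martingale and each remainder is at most $2/n^2$, so $\delta_n(2)\le4n^{-1/2}$ for every $d$. Yet $\Delta_N(2)\asymp1$ for $N\le d$.
\end{remark}

\section{Convex models}\label{s:convex}

In this section and the next, $E$ is a Hilbert space. We call a model \emph{convex} in either of the following cases:
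\begin{itemize}
\item[(M)] $\cP$ is a convex set of probability measures;
\item[(G)] $\cP=\{N(\mu,I):\mu\in\mathcal C\}$, where $\mathcal C\subset\ell_2$ is bounded and convex.
\end{itemize}
Case (G) is the white noise model, and its information radius is finite. In case (M), the radius is finite, for instance, if all densities with respect to some probability measure are uniformly bounded. The map $\theta$ is still arbitrary: it need not be affine or continuous.

\begin{theorem}\label{convex}
Let $\cP$ be a convex model of finite information radius, and let $b>0$.

(i) If $q_n(2)=O(n^{-b})$, then $\Delta_n(p)=O(n^{-b/4})$ for every $p\ge1$.

(ii) For every $s\ge4$, $\delta_n(s)=O(n^{-b})$ if and only if $q_n(3)=O(n^{-b})$.

(iii) We have $\frac34b_2\le b_3\le b_2$ and $b_j=b_3$ for all $j\ge3$. For every $s>0$,
\[
b^*(s)=\min\{sa,\ b_{m\wedge3}\}.
\]
\end{theorem}

In particular, if all cubic polynomials can be estimated at the rate $n^{-1/2}$, then so can all functionals of class $C^4$. If they cannot, no degree of smoothness suffices. The next proposition shows that neither the numbers $4$, $3$ and $3/4$ nor the convexity assumption can be improved.

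\begin{proposition}\label{sharp}
(i) There is a model of type (G), with $\theta$ linear in $\mu$, such that $q_n(3)=O(n^{-1/2})$ and $\delta_n(s)\gtrsim_sn^{-s/8}$ for all $s>0$.

(ii) For every $b\in(0,1/4)$ there is a model of type (G), with $\theta$ linear in $\mu$, such that
\[
q_n(2)=O(n^{-b})\qquad\text{and}\qquad b_3\le\frac{3b}{4(1-b)}<b.
\]

(iii) For every integer $j\ge2$ and every $\gamma>0$ there is a compact, nonconvex set $\Theta\subset\ell_2$ such that, in the model $\{N(\theta,I):\theta\in\Theta\}$,
\[
H(\eps)\asymp\eps^{-\gamma},\qquad q_n(j-1)=O(n^{-1/2}),\qquad b_j\le\frac{j}{2+\gamma}.
\]
\end{proposition}

For $\gamma>2j-2$, part (iii) gives a model in which degree $j$ is the first obstruction to the parametric rate. For $\gamma=2s-2$ and $j\ge s$, it gives, by Theorem \ref{regular} below, a model whose threshold is any prescribed $s>1$. Part (ii) concerns slow rates. We do not know whether cubics can be the first obstruction to the rate $n^{-1/2}$ in a convex model. The next section excludes this for regular parameters.

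\section{Regular parameters: entropy and efficiency}\label{s:regular}

We call $\theta$ \emph{regular} if, for some constants $c,C>0$ and all $P,P'\in\cP$,
\[
c\|\theta(P)-\theta(P')\|^2\le h^2(P,P')\le K(P\|P')\le C\|\theta(P)-\theta(P')\|^2.
\]
One example is a signal in white noise, over any bounded set. Another is a density bounded between two positive constants, or its square root or logarithm, viewed in $L_2$.

To discuss efficiency, fix linear maps $u\mapsto\psi_P(u)$ from $E$ to centered functions, with $\|\psi_P(u)\|_{L_2(P)}\le C\|u\|$ uniformly in $P$. Let $\delta_n^\circ(s)$ and $q_n^\circ(j)$ be defined like $\delta_n(s)$ and $q_n(j)$, with the error $T-f(\theta(P))$ replaced by
\[
T-f(\theta(P))-\frac1n\sum_{i=1}^n\psi_P\bigl(f'(\theta(P))\bigr)(X_i).
\]
When $\psi_P(u)$ is the efficient influence function of $\langle\theta,u\rangle$, the relation $\delta_n^\circ(s)=o(n^{-1/2})$ expresses asymptotic efficiency, uniformly in $P$ and $f$.

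\begin{theorem}\label{regular}
Let $\theta$ be regular and let $s>1$.

(i) We have $\delta_n(s)=O(n^{-1/2})$ if and only if
\[
H(\eps)=O(\eps^{-2(s-1)})\qquad\text{and}\qquad q_n(m)=O(n^{-1/2}).
\]

(ii) If the model is convex, then $q_n(2)=O(n^{-1/2})$ implies $H(\eps)=O(\eps^{-4})$. Hence, for $s\ge3$, $\delta_n(s)=O(n^{-1/2})$ if and only if $q_n(2)=O(n^{-1/2})$.

(iii) Both statements remain true when $\delta_n,q_n$ are replaced by $\delta_n^\circ,q_n^\circ$ and every $O$ is replaced by $o$.
\end{theorem}

\begin{remark}
Consider a bounded convex set of signals in white noise with $H(\eps)\asymp\eps^{-\gamma}$. If $\gamma\le2$, the parametric rate holds exactly for $s\ge1+\gamma/2$. If $\gamma>4$, it holds for no $s$. In between, the first description applies when quadratic forms are estimable at the parametric rate, and the second applies otherwise. The threshold $3$ is attained on the ellipsoid $\sum_ii^{1/2}\theta_i^2\le1$. There $\gamma=4$, and a quadratic form is estimated with error $O(n^{-1/2})$ by dropping the entries with both indices above $n$ and estimating the rest without bias.
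\end{remark}

\section{Upper bounds}\label{s:upper}

\begin{proof}[Proof of Proposition \ref{taylor}]
Let $\|f\|_{C^s}\le1$ and $p=2\vee2s$. From the first $n$ observations, construct an estimator $\hat\theta$ whose $L_p$-risk is arbitrarily close to $\Delta_n(p)$. We may assume that it takes countably many values. We may also assume $\|\hat\theta\|\le2$, since replacing a larger value by $0$ does not increase the error.

The Taylor polynomial $Q$ of order $m$ of $f$ at $\hat\theta$ satisfies $\|Q\|\lesssim_s1$ and $|f(\theta)-Q(\theta)|\le\|\hat\theta-\theta\|^s$. Given the first $n$ observations, $Q$ is a fixed polynomial. Estimating $Q(\theta)$ from the other $n$ observations with nearly minimax risk gives the first bound.

For the second bound, note that $\phi Q=Q$ on $\Theta$ and $\|\phi Q\|_{C^s}\lesssim_{s,j}\kappa\|Q\|$.
\end{proof}

We will need to pass from bounds in probability to moment bounds. The next lemma combines the majority vote of \cite{NY} with Lepski's rule \cite{Lepski}.

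\begin{lemma}\label{boost}
Suppose that, for every sufficiently small $r>0$, there is an estimator based on at most $Ar^{-\gamma}$ observations with $\sup_P\Prob_P\{\|\hat\theta-\theta\|>r\}\le1/4$. Then $\Delta_n(p)=O(n^{-1/\gamma})$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Doubling $r$ and changing $A$, we may assume that these estimators take countably many values. Put $r_l=(2^lA/n)^{1/\gamma}$ for $0\le l\le l_*$, where $l_*$ is the largest index for which $r_l$ is in the allowed range. Then $2^{l_*}\asymp n$.

Apply the estimator for $r_l$ to $2^l$ disjoint subsamples. Let $S_l$ be the set of points of the unit ball that lie within $r_l$ of more than half of the estimates. Its diameter is at most $2r_l$, and $\Prob_P\{\theta\notin S_l\}\le e^{-2^l/8}$ by Hoeffding's inequality. Take the smallest $l$ for which $S_l\cap\dots\cap S_{l_*}\ne\emptyset$ and choose $\tilde\theta$ in this intersection. If there is no such $l$, put $\tilde\theta=0$.

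With $\alpha_l=\sum_{i\ge l}e^{-2^i/8}$, we have $\Prob_P\{\|\tilde\theta-\theta\|>2r_l\}\le\alpha_l$. Therefore
\[
\E_P\|\tilde\theta-\theta\|^p\le(2r_0)^p+\sum_{l=1}^{l_*}(2r_l)^p\alpha_{l-1}+2^p\alpha_{l_*}=O(n^{-p/\gamma}).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{s:lower}

Throughout the proof of Theorem \ref{main}, condition \eqref{hyp} is in force. Let $\eps\le r\le1$, and let $x_1,\dots,x_M$ be $5r$-separated. For $\omega\in\{-1,1\}^M$, define
\[
f_\omega(x):=\sum_{i=1}^M\omega_i\,\phi\Bigl(\frac{x-x_i}{r}\Bigr).
\]
The supports of the summands are at distance more than $r$ from each other, so $\|f_\omega^{(j)}\|_{L_\infty}\le\kappa r^{-j}$ for $j\le m$. Two points at distance at most $r$ meet at most one support. For points further apart, the H\"older quotient of $f_\omega^{(m)}$ is at most $2\kappa r^{-m-\rho}$. Hence $\|f_\omega\|_{C^s}\le2\kappa r^{-s}$, and
\begin{equation}\label{fomega}
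R_n(f_\omega)\le\tfrac14,\qquad f_\omega(x)=\omega_i\ \text{ whenever }\|x-x_i\|\le r.
\end{equation}

We begin with part (ii), which follows from the next lemma applied to a maximal $5\eps$-separated subset of $\Theta$.

\begin{lemma}\label{fano}
If $\theta(P_1),\dots,\theta(P_M)$ are $5\eps$-separated and $K(P_i\|\nu)\le J$ for all $i$, then $\log M\le2nJ+1$. The same conclusion holds when \eqref{hyp} is assumed for $\delta_n^\circ(s)$ instead of $\delta_n(s)$.
\end{lemma}

\begin{proof}
Take $x_i=\theta(P_i)$ and $r=\eps$. Draw the index uniformly, and let $\pi_i$ be its posterior probabilities after $n$ observations. The Bayes risk for $f_\omega$ under squared loss is $1-\E(\sum_i\omega_i\pi_i)^2$, and it is at most $1/16$ by \eqref{fomega}. Averaging over $\omega$ gives
\[
\E\max_i\pi_i\ge\E\sum_i\pi_i^2\ge15/16.
\]
The mutual information between the index and the sample is at most $nJ$. By Fano's inequality, $\frac{15}{16}\log M\le nJ+\log2$. The last claim holds because $f_\omega'(x_i)=0$.
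\end{proof}

For part (i), the difficulty is that $\theta$ need not be close to any point of a given separated set. A net does contain a point close to $\theta$, but its bumps overlap. We split the net into separated classes and decode each class as if it were the right one.

\begin{lemma}\label{decode}
Let $\eps\le r\le1$, let $h,u\ge1$ be integers, and let $x_1,\dots,x_{2^h}$ be $5r$-separated. There is a rule based on $un$ observations that always returns one of these points and has the following property. If $\|\theta(P)-x_i\|\le r$, it returns $x_i$ with probability at least $1-he^{-u/8}$.
\end{lemma}

\begin{proof}
Label the points by the elements of $\{-1,1\}^h$. Each coordinate of the label defines a sign vector $\omega$. By \eqref{fomega}, $f_\omega(\theta)$ has an estimator with risk at most $1/2$. If $\|\theta-x_i\|\le r$, its sign equals $\omega_i$ with probability at least $3/4$. A majority vote over $u$ subsamples errs with probability at most $e^{-u/8}$. Compute all $h$ coordinates from the same observations and apply the union bound.
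\end{proof}

The next lemma is the key step. It reduces the logarithm of the size of a list by a factor $t$, at the cost of multiplying the radius by $6$.

\begin{lemma}\label{list}
Let $\eps\le r\le1$, and let $h\ge t\ge3$ and $u\ge1$ be integers. Let $\cL\subset E$ have at most $2^{2th}$ points. From $(2t+1)un$ observations, one can compute a set $\cL'\subset\cL$ of at most $2^{2h}$ points with the following property. If $\operatorname{dist}(\theta(P),\cL)\le r$, then $\operatorname{dist}(\theta(P),\cL')\le6r$ with probability at least $1-3th\,e^{-u/8}$.
\end{lemma}

\begin{proof}
Start with the active list $\cL$ and with $\cL'=\emptyset$. Perform $2t+1$ rounds, each with $un$ new observations and each consisting of three steps.
\begin{enumerate}
\item Remove from the active list, one after another and for as long as possible, $5r$-separated subsets of exactly $2^h$ points. Call them classes.
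\item Add to $\cL'$ a maximal $5r$-separated subset of the leftover points. It has fewer than $2^h$ points, and every leftover point is within $5r$ of it.
\item Apply Lemma \ref{decode} to every class, using the same new observations for all classes. The returned points form the next active list.
\end{enumerate}
Each round divides the size of the active list by at least $2^h$. After $2t$ rounds it has at most one point, and after the last round it is empty. Also,
\[
\operatorname{card}\cL'\le(2t+1)2^h\le2^{2h},
\]
because $2t+1\le2^t\le2^h$.

Fix $x^*\in\cL$ with $\|\theta-x^*\|\le r$. Suppose that $x^*$ is active at the start of a round. If it is left over in step 1, then $\theta$ is within $6r$ of $\cL'$ from then on. Otherwise it belongs to a class determined by the earlier observations. By Lemma \ref{decode}, it remains active with conditional probability at least $1-he^{-u/8}$. Only the class containing $x^*$ enters this bound, so no union bound over classes is needed. Since the active list ends up empty, $x^*$ is left over in some round, except with probability at most $(2t+1)he^{-u/8}$.
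\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $H(\eps)<\infty$. Put $\ell=\log(e+H(\eps))$ and
\[
L=\lceil\sqrt\ell\,\rceil,\qquad t=\lceil3e^{\sqrt\ell}\rceil,\qquad u=\lceil8\log(3Lt^L\eps^{-p})\rceil.
\]
Then $t^L\ge H(\eps)$ and $u\ge8$. If $6^L\eps\ge1$, the estimator $0$ proves the claim, so assume $6^L\eps<1$.

Let $\cL_0\subset\Theta$ be a minimal $\eps$-net. It has at most $2^{2t^L}$ points. For $l=0,\dots,L-2$, apply Lemma \ref{list} to $\cL_l$ with $r=6^l\eps$, $h=t^{L-l-1}$ and new observations, and call the result $\cL_{l+1}$. The list $\cL_{L-1}$ has at most $2^{2t}$ points. Except with probability $3(L-1)t^Le^{-u/8}$, it contains a point $x^*$ within $r:=6^{L-1}\eps$ of $\theta$.

Now take $(2t+1)un$ further observations. For every $5r$-separated pair in $\cL_{L-1}$, select a winner by Lemma \ref{decode} with $h=1$. Let $\hat\theta$ be a point of the list that never loses, or any point of $\cL_0$ if there is none. The point $x^*$ wins all its matches, except with probability
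\[
2^{2t}e^{-(2t+1)u/8}\le e^{-u/8}.
\]
In that case an undefeated point exists, and every undefeated point is within $5r$ of $x^*$. Altogether,
\[
\Prob_P\{\|\hat\theta-\theta\|>6^L\eps\}\le3Lt^Le^{-u/8}\le\eps^p.
\]
Since $\|\hat\theta-\theta\|\le2$ always, the $L_p$-risk is at most $(6^L+2)\eps$. We have used at most $3Ltun$ observations, and $u\lesssim_p\ell\log(e/\eps)$. This proves the claim. All lists are subsets of the finite set $\cL_0$, so no measurability questions arise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
By Chebyshev's inequality and Lemma \ref{boost}, the exponent of $\Delta_n(p)$ is at least $a$ for every $p$. Proposition \ref{taylor} then gives $\min\{sa,b_m\}\le b^*(s)\le b_m$.

Suppose that $\delta_n(s)=O(n^{-b})$ with $b>0$. As $\eps\to0$, condition \eqref{hyp} holds with $n=O(\eps^{-s/b})$. The entropy $H(\eps)$ is bounded by a power of $1/\eps$, either by assumption or by Theorem \ref{main}(ii). Thus $\Lambda=\eps^{-o(1)}$, and $\Delta_N(2)\le\eps^{1-o(1)}$ for all $N\ge\eps^{-s/b-o(1)}$. Hence $a\ge b/s$.
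\end{proof}

\begin{proof}[Proof of Corollary \ref{highdim}]
Put $\eps=(8\kappa\delta_n(s))^{1/s}\vee n^{-1}$. If $\eps>1$, the claim follows from $\Delta_N(2)\le1$. Otherwise apply Theorem \ref{main}(i), using the volume bound $H(\eps)\le\dim E\cdot\log(3/\eps)$ and the bound on $\kappa$ from Example \ref{spaces}.
\end{proof}

\section{Proofs for convex models and regular parameters}\label{s:convexproofs}

Say that $n$ observations \emph{suffice for testing at radius $r$} if, for every $A\in\cP$, there is a test of $P=A$ against $\|\theta(P)-\theta(A)\|\ge r$ with both error probabilities at most $1/16$. This is the case when
\begin{equation}\label{test}
q_n(2)<r^2/32.
\end{equation}
Indeed, the polynomial $g(x)=\|x-\theta(A)\|^2$ has norm at most $4$, so it has an estimator $T$ with risk at most $r^2/8$. We reject when $T>r^2/2$ and apply Chebyshev's inequality.

\begin{lemma}\label{posterior}
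Let $\cP$ be convex, and let $n$ observations suffice for testing at radius $r$. Let $\pi$ be a prior on $P_1,\dots,P_M\in\cP$, and let $K(P_i\|\nu)\le J$ for all $i$, where $J>0$. In case (G), let $\nu$ have the form $N(\mu_0,I)$. Then there is an estimator with values in $\{\theta(P_i)\}$, based on at most $32n^2J$ observations, whose error exceeds $2r$ with $\pi$-average probability at most $1/4$. In particular, if the points $\theta(P_i)$ are $2r$-separated, then
\begin{equation}\label{packing}
\log M\le43n^2J^2+1.
\end{equation}
\end{lemma}

\begin{proof}
Define the barycenter of a prior as $\sum_i\pi_iP_i$ in case (M), and as $N(\sum_i\pi_i\mu_i,I)$ in case (G). It belongs to $\cP$. Let $A$ be the barycenter of a prior and $A'$ the barycenter of its posterior after $n$ observations. We claim that
\begin{equation}\label{mixture}
K\Bigl(\sum_i\pi_iP_i^{\otimes n}\,\Big\|\,A^{\otimes n}\Bigr)\le n\,\E K(A'\|A).
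\end{equation}
In case (M), the chain rule writes the left side as $\sum_{k<n}\E K(A^{(k)}\|A)$, where $A^{(k)}$ is the posterior barycenter after $k$ observations. Since $A^{(k)}$ is a conditional expectation of $A'$, the claim follows from the convexity of $K$.

In case (G), let $\bar\mu$ be the prior mean. The projection $Y$ of $\sqrt n(\bar X-\bar\mu)$ on the span of the vectors $\mu_i-\bar\mu$ is sufficient. The density $w$ of its mixture law with respect to the standard Gaussian measure satisfies $\nabla\log w(Y)=\sqrt n(\E[\mu\mid Y]-\bar\mu)$. Thus \eqref{mixture} is the Gaussian logarithmic Sobolev inequality \cite{Gross}, which bounds the divergence by $\frac12\E\|\nabla\log w(Y)\|^2$.

Now observe successive blocks of size $n$. Let $\pi^{(t)}$ be the posterior after $t$ blocks, let $A_t$ be its barycenter, and let $\E_t$ denote conditional expectation given these blocks. The barycenters (in case (G), their means) form a martingale. Therefore
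\[
\E_tK(A_{t+1}\|\nu)=\E_tK(A_{t+1}\|A_t)+K(A_t\|\nu).
\]
Since $K(A_t\|\nu)\le J$ by convexity, summation gives $\sum_t\E K(A_{t+1}\|A_t)\le J$.

Put
\[
v_t:=\min_i\pi^{(t)}\{P:\|\theta(P)-\theta(P_i)\|>2r\}.
\]
By the triangle inequality, the alternative $\|\theta(P)-\theta(A_t)\|\ge r$ has $\pi^{(t)}$-mass at least $v_t$. The test of $A_t$ shows that the conditional law of the next block is at total variation distance at least $\frac{15}{16}v_t-\frac1{16}\ge v_t-\frac18$ from $A_t^{\otimes n}$. By Pinsker's inequality and \eqref{mixture},
\[
2\sum_t\E(v_t-1/8)_+^2\le nJ.
\]
Hence $\E v_t\le1/4$ for some $t<\lceil32nJ\rceil$. The required estimator is $\theta(P_i)$, where $i$ attains the minimum in $v_t$.

If the points are $2r$-separated and $\pi$ is uniform, this estimator identifies the index with probability at least $3/4$. Fano's inequality gives $\frac34\log M\le32n^2J^2+\log2$.
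\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
(i) Let $\nu$ and $J>0$ bound the information radius, with $\nu=N(0,I)$ in case (G). By \eqref{test}, $n=O(r^{-2/b})$ observations suffice for testing at radius $r$. Put $N=\lfloor32n^2J\rfloor$. By \eqref{packing}, $\Theta$ has a finite $2r$-net $\mathcal N$. Rounding the estimator of Lemma \ref{posterior}, we obtain for each finitely supported prior an $\mathcal N$-valued estimator whose error exceeds $4r$ with average probability at most $1/4$.

The randomized $\mathcal N$-valued rules form a convex, weak$^*$ compact subset of $L_\infty(\nu^{\otimes N})^{\mathcal N}$. The average error probability is affine in the prior. It is affine and weak$^*$ continuous in the rule, because $P\ll\nu$ for all $P\in\cP$. For such a function, the minimum over rules and the supremum over priors can be interchanged \cite{Fan}. Thus a single rule based on $N=O(r^{-4/b})$ observations has error probability at most $1/4$ for all $P$. Lemma \ref{boost} gives the claim.

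(ii) If $q_n(3)=O(n^{-b})$, then $\Delta_n^4(8)=O(n^{-b})$ by (i). Proposition \ref{taylor} gives $\delta_n(4)=O(n^{-b})$, and $\delta_n(s)\lesssim\delta_n(4)$ for $s\ge4$. The converse is the second bound of Proposition \ref{taylor}.

(iii) For $j\ge3$, we have $b_3\ge b_j\ge b^*(4)=b_3$. Also $b_2\ge b_3\ge b^*(3)=\min\{3a,b_2\}$, and $a\ge b_2/4$ by (i). The formula follows from Corollary \ref{exponents}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
We use the following form of the theorem of Le Cam and Birg\'e \cite{LeCam,Birge}. If a model has a Hellinger $\eps$-net of cardinality $e^H$, then there is an estimator $\hat P$ with values in the net such that
\[
\|h(\hat P,P)\|_{L_p}\lesssim_p\eps+\sqrt{(H+1)/n}\qquad\text{for all }P\in\cP.
\]
For a regular parameter, this gives
\begin{equation}\label{lecam}
\Delta_n(p)\lesssim\eps+\sqrt{(H(\eps)+1)/n}.
\end{equation}
We also use an elementary fact. Let $M(\eps)$ be the largest cardinality of an $\eps$-separated subset of $\Theta$ lying in a ball of radius $2\eps$ with center in $\Theta$. Then $H(\eps)\le H(2\eps)+\log M(\eps)$, and $H(\eps)=0$ for $\eps\ge2$. Summing over dyadic scales, we see that a bound $O(\eps^{-\gamma})$ or $o(\eps^{-\gamma})$ on $\log M(\eps)$, with $\gamma>0$, implies the same bound on $H(\eps)$.

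(i) For sufficiency, take $\eps=n^{-1/(2s)}$ in \eqref{lecam} and apply Proposition \ref{taylor}. Conversely, let $\delta_n(s)=O(n^{-1/2})$. The condition on $q_n(m)$ follows from Proposition \ref{taylor}. Condition \eqref{hyp} holds with $n=O(\eps^{-2s})$. Apply Lemma \ref{fano} to points in a ball of radius $10\eps$, taking for $\nu$ a distribution corresponding to its center. By regularity, $J\lesssim\eps^2$, so $\log M(5\eps)=O(\eps^{2-2s})$.

(ii) By \eqref{test}, $n=O(r^{-4})$ observations suffice for testing at radius $r$. Apply \eqref{packing} in a ball of radius $4r$, where $J\lesssim r^2$. This gives $\log M(2r)\lesssim n^2r^4+1=O(r^{-4})$. The rest follows from (i) with $s=3$ and from Proposition \ref{taylor}.

(iii) For necessity in (i), the functions $\phi Q$ and $Q$ have the same values and derivatives on $\Theta$, so $q_n^\circ(j)\lesssim\delta_n^\circ(s)$. The argument with Lemma \ref{fano} now applies with $n=o(\eps^{-2s})$.

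For sufficiency, \eqref{lecam} gives $\Delta_n(2s)=o(n^{-1/(2s)})$. Fix $\tau\in(0,1/2)$. Repeat the proof of Proposition \ref{taylor}, using $n_0=\lfloor\tau n\rfloor$ observations for $\hat\theta$ and the remaining $n_1$ for $Q$. There are two additional errors. One comes from $\|Q'(\theta)-f'(\theta)\|\lesssim\|\hat\theta-\theta\|^{s-1}$. The other comes from averaging the influence function over $n_1$ rather than $n$ observations. Thus
\[
\delta_n^\circ(s)\lesssim\Delta_{n_0}^s(2s)+q_{n_1}^\circ(m)+n^{-1/2}\bigl(\Delta_{n_0}^{s-1}(2s)+\sqrt\tau\bigr).
\]
Multiply by $\sqrt n$, let $n\to\infty$, and then let $\tau\to0$.

For (ii), the polynomial $g(x)=\|x-\theta(A)\|^2$ has an estimator whose risk at $P$ is at most a constant times
\[
q_n^\circ(2)+n^{-1}+n^{-1/2}\|\theta(P)-\theta(A)\|.
\]
The test that rejects when this estimator exceeds $r^2/2$ therefore works once $q_n^\circ(2)+n^{-1}\le cr^2$, for a small constant $c$. So $n=o(r^{-4})$ observations suffice, and \eqref{packing} gives $\log M(2r)=o(r^{-4})$.
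\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{s:examples}

\begin{proof}[Proof of (i)]
Let $\mathcal C$ be the unit ball of $\ell_2$, and let $\theta_i=\lambda_i\mu_i$ with $\lambda_i=i^{-1/8}$. The ball of radius $1/2$ in the first $n$ coordinates contains $2^n$ points that are $1/4$-separated. Their images under $\theta$ are $n^{-1/8}/4$-separated, and we can take $J=1/8$. For $n\ge3$, the conclusion of Lemma \ref{fano} fails with $\eps=n^{-1/8}/20$. Hence $\delta_n(s)\gtrsim_sn^{-s/8}$.

For the upper bound, divide the indices into
\[
I_1=[1,n^{4/3}],\qquad I_2=(n^{4/3},n^2],\qquad I_3=(n^2,\infty).
\]
The restrictions of $\theta$ to $I_2\cup I_3$ and to $I_3$ have norms at most $n^{-1/6}$ and $n^{-1/4}$. A trilinear form of norm at most one splits into $27$ blocks, each of norm at most one. Discard the blocks with no argument in $I_1$ and those with at least two arguments in $I_3$. Each of them contributes at most $n^{-1/2}$.

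In each remaining block, substitute three independent unbiased estimators of $\theta$, obtained from sample means of disjoint subsamples. Their noise coordinates are independent with variances $O(\lambda_i^2/n)$. The terms with one noise argument have variance $O(1/n)$. In a remaining block, the smallest index is at most $n^{4/3}$, and of any two indices one is at most $n^2$. The sum of the squared coefficients over one index, with the other arguments fixed in the unit ball, is at most one. Summing first over the largest index, we see that the terms with two and with three noise arguments have variances at most a constant times
\[
n^{-2}\sum_{i\le n^2}\lambda_i^4\lesssim n^{-1}
\qquad\text{and}\qquad
n^{-3}\sum_{i\le n^{4/3}}\lambda_i^2\sum_{i'\le n^2}\lambda_{i'}^4\lesssim n^{-1}.
\]
Bilinear forms are treated in the same way, discarding $I_3\times I_3$. Linear forms are estimated without bias.
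\end{proof}

Parts (ii) and (iii) use a random code on which polynomials of low degree are almost constant. The approximation of a mixture by a random sample is the resolvability argument of \cite{HV}.

\begin{lemma}\label{code}
Fix $j\ge2$. For all large $k$ and all integers $d\ge k^3$, $D\ge k$, there are unit vectors
\[
x_i\in\R^D,\qquad z_i\in V:=(\R^d)^{j-1}\oplus(\R^d)^{\otimes(j-1)},\qquad1\le i\le2^{k+1},
\]
with the following properties, where $C=C(j)$ and $\zeta:=C\sqrt{k/d}$.

(a) For $i\ne i'$, $|\langle x_i,x_{i'}\rangle|\le C\sqrt{k/D}$ and $|\langle z_i,z_{i'}\rangle|\le\zeta$.

(b) For every polynomial $Q$ on $V$ of degree less than $j$ with $\|Q\|\le1$, there are $\bar Q\in[-1,1]$ and a set $\cE$ of at most $d^C$ indices such that $|Q(z_i)-\bar Q|\le\zeta$ for $i\notin\cE$. If $Q(z)=\langle Az,z\rangle$ with $A$ symmetric, then also $|\langle Az_i,z_{i'}\rangle|\le\zeta$ for distinct $i,i'\notin\cE$.

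(c) A homogeneous polynomial $F$ of degree $j$ with $\|F\|\le1$ equals $j^{-j/2}$ on the first half of the $z_i$ and $-j^{-j/2}$ on the second half. For $v\le k/4$, the uniform mixtures of $N(\sqrt v\,(x_i,z_i),I)$ over the two halves are at total variation distance at most $1/2$.
\end{lemma}

\begin{proof}
Choose all the vectors independently. Let $x_i$ be uniform on the sphere, and let $z_i$ be distributed as
\[
z=j^{-1/2}(u_1,\dots,u_{j-1},\ \omega\,u_1\otimes\dots\otimes u_{j-1}),
\]
where the $u_l$ are independent and uniform on the sphere of $\R^d$. Here $\omega=1$ in the first half and $\omega=-1$ in the second. Put $F(y_1,\dots,y_{j-1},w)=\langle w,y_1\otimes\dots\otimes y_{j-1}\rangle$.

We have $\E z=0$. Moreover, $\bar Q:=\E Q(z)$ does not depend on $\omega$ when $\deg Q<j$. Indeed, a monomial of even degree in $w$ does not involve $\omega$. A monomial of odd degree in $w$ omits some $y_l$, so it changes sign with $u_l$ and has mean zero.

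An $L$-Lipschitz function on a product of a bounded number of spheres in $\R^d$ deviates from its mean by more than $t$ with probability at most $2e^{-cdt^2/L^2}$ \cite{Ledoux}. Hence, for $C$ large, each individual inequality in (a) and (b) holds with half the stated bound, except with probability $e^{-4k}$. A union bound over the at most $2^{2k+2}$ pairs gives (a) with probability tending to one.

For a fixed $Q$, call an index or a pair bad if it violates the halved bound in (b). By independence, $N$ disjoint bad indices or pairs exist with probability at most $(2^{2k+2}e^{-4k})^N\le e^{-N}$. The unit balls of polynomials and of quadratic forms have $1/d$-nets whose log-cardinality is polynomial in $d$. So, for $N$ polynomial in $d$, with probability tending to one no member of these nets has such a family. Let $\cE$ consist of the indices in a maximal disjoint bad family for the nearest member of the net. This gives (b).

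For (c), it suffices to take $v=k/4$, since smaller $v$ are obtained by rescaling and adding noise. The likelihood ratio of $N(\sqrt v\,(x_i,z_i),I)$ with respect to $N(0,I)$ has second moment $e^{2v}$. So the expected $L_1$-distance between each empirical mixture and its expectation is at most $(e^{2v}2^{-k})^{1/2}\to0$. Each expected mixture is a product of an $x$-part and a $z$-part, and the $x$-parts coincide. The $\chi^2$-divergence of each $z$-part from $N(0,I)$ is $\E e^{v\langle z,z'\rangle}-1$, where $z'$ is an independent copy of $z$. The variable $\langle z,z'\rangle$ is centered and subgaussian with variance proxy $O(1/d)$. Hence this divergence is $e^{O(k^2/d)}-1\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
The idea is that the vectors $x_i$ act as a Johnson--Lindenstrauss embedding \cite{JL} of the vectors $z_i$. They reveal norms but not the sign $\omega$.

Take $k_1$ large and $k_{l+1}=k_l^{32}$. Apply Lemma \ref{code} in mutually orthogonal blocks, with $j=3$, $k=k_l$, $d=k_l^4$ and $D=D_l:=\lceil k_l^{1/(1-b)}\rceil$. Let $\mathcal C$ be the convex hull of all the vectors $\pm(x_i,z_i)$. The projection of $\mu\in\mathcal C$ on block $l$ is
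\[
(x,z)=\sum_ic_i(x_i,z_i),\qquad\sum_i|c_i|\le1.
\]
Define the $l$-th component of $\theta$ as $\lambda_lz$, where $\lambda_l=D_l^{-b/4}$. By (c), for $n=\lfloor k_l/4\rfloor$ we have $q_n(3)\gtrsim\lambda_l^3\asymp n^{-3b/(4(1-b))}$. This is the bound on $b_3$.

Linear forms are estimated without bias, so consider a quadratic form in $\theta$ of norm at most one. Let $l$ be the smallest index with $D_{l+1}\ge n^4$. Terms involving later blocks contribute $O(\lambda_{l+1})=O(n^{-b})$. Earlier blocks have total dimension $O(k_{l-1}^8)=O(n)$. The terms involving them form a quadratic form of rank $O(n)$, whose unbiased estimator has risk $O(n^{-1/2})$. It remains to estimate $\lambda_l^2\langle Az,z\rangle$ on block $l$, where $\|A\|\le1$. We drop the index $l$ and consider three cases.

If $n\le\sqrt D$, the estimator $0$ has error at most $\lambda^2=D^{-b/2}\le n^{-b}$.

If $n\ge D$, apply least squares over the convex hull of the block to half of the sample. With $\xi$ the noise in the sample mean, its squared error is at most $4\max_i|\langle\xi,(x_i,z_i)\rangle|$, which is $O(\sqrt{k/n})$ in $L_2$. Let $\hat z$ be the resulting estimate and $Z$ the $z$-part of the mean of the other half. Then $\lambda^2(2\langle A\hat z,Z\rangle-\langle A\hat z,\hat z\rangle)$ has risk
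\[
O(\lambda^2\sqrt{k/n})=O(D^{1/2-b}n^{-1/2})=O(n^{-b}).
\]

Finally, let $\sqrt D<n<D$. Take $\bar Q$ and $\cE$ from (b), and put $y=\sum_{i\in\cE}c_iz_i$. By (a) and (b),
\[
\langle A(z-y),z-y\rangle=\bar Q\sum_{i\notin\cE}c_i^2+O(\zeta)=\bar Q(\|x\|^2-\|y\|^2)+O(\sqrt{k/D}).
\]
Consequently,
\begin{equation}\label{identity}
\langle Az,z\rangle=\bar Q(\|x\|^2-\|y\|^2)+2\langle Ay,z\rangle-\langle Ay,y\rangle+O(\sqrt{k/D}).
\end{equation}
We have $\langle z,z_i\rangle=c_i+O(\zeta)$, and the cardinality of $\cE$ is polynomial in $n$. So half of the sample gives estimates of all $c_i$, $i\in\cE$, that are within $\tau:=\zeta+C'\sqrt{(\log n)/n}$ with probability at least $1-1/n$. Setting to zero the estimates of absolute value at most $2\tau$, we obtain $\hat c_i$ with $|\hat c_i-c_i|\le3\min\{|c_i|,\tau\}$. By (a), $\hat y=\sum_{i\in\cE}\hat c_iz_i$ satisfies $\|\hat y-y\|^2\le18\tau$.

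In \eqref{identity}, replace $y$ by $\hat y$, replace $z$ by $Z$, and replace $\|x\|^2$ by its unbiased estimator. Truncate the result to $[-1,1]$ and multiply by $\lambda^2$. Since $\sqrt\zeta\lesssim\sqrt{k/D}\le D^{-b/2}$, the risk is at most a constant times
\[
D^{-b/2}\Bigl(\frac{\sqrt D}{n}+D^{-b/2}+\Bigl(\frac{\log n}{n}\Bigr)^{1/4}\Bigr)\lesssim n^{-b}.
\]
The last step uses $\sqrt D<n<D$ and $b<1/4$.
\end{proof}

\begin{proof}[Proof of (iii)]
For all large $l$, put $r_l=2^{-l}$, $k_l=\lceil r_l^{-\gamma}\rceil$ and $d_l=\lceil k_l^3r_l^{-2}\rceil$. Take the vectors $z_i$ of Lemma \ref{code} in mutually orthogonal blocks, and let $e_0$ be a unit vector orthogonal to all blocks. Let $\Theta$ consist of $0$ and all the points $r_l(e_0+z_i)$.

The blocks with $r_l\le\eps/2$ lie within $\eps$ of the origin, and the points of block $l$ are $r_l$-separated. Hence $\Theta$ is compact and $H(\eps)\asymp\eps^{-\gamma}$. By (c), $q_n(j)\gtrsim r_l^j$ for $n=\lfloor k_l/(4r_l^2)\rfloor\asymp r_l^{-2-\gamma}$. This is the bound on $b_j$.

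Let $\deg Q<j$ and $\|Q\|\le1$. Put $r=\langle\theta,e_0\rangle$, and let $\hat r$ be the element of $\{0\}\cup\{r_l\}$ nearest to $\langle\bar X,e_0\rangle$. The event that $\hat r\ne r$ and $\hat r\vee r\ge n^{-1/4}$ has probability at most $2e^{-\sqrt n/32}$. We truncate all estimates to $[-1,1]$, so events of probability $O(e^{-c\sqrt n})$ are negligible.

If $\hat r<n^{-1/4}$, use $Q(0)+\langle Q'(0),\bar X\rangle$. For $r<n^{-1/4}$, its risk is $O(r^2+n^{-1/2})=O(n^{-1/2})$.

If $\hat r=r_l\ge n^{-1/4}$, apply (b) to the polynomial $z\mapsto Q(r_l(e_0+z))$, whose norm is at most one. Make a list of all the indices of block $l$ if $k_l\le nr_l^2/64$, and of the indices in $\cE$ otherwise. If exactly one listed index satisfies $\langle\bar X,z_i\rangle>r_l/2$, return the value of $Q$ at the corresponding point. Otherwise return $\bar Q$.

By (a), each of these comparisons errs with probability at most $e^{-nr_l^2/32}$. The list has at most $2e^{nr_l^2/64}$ elements in the first case and $n^{O(1)}$ in the second, while $nr_l^2\ge\sqrt n$. So all comparisons are correct, except with probability $O(e^{-c\sqrt n})$. If the true point is listed, the error is then zero. If it is not, then $k_l>nr_l^2/64$, and the error is at most $C\sqrt{k_l/d_l}\le Cr_l/\sqrt{k_l}\le8Cn^{-1/2}$.
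\end{proof}

\end{document}
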